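\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ms}{\mathrm{ms}}

\begin{document}
\title{Exact stability threshold of intralayer synchronization in large multilayer networks at any rewiring frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intralayer synchronization in temporal multilayer hypernetworks is usually analyzed through the time-averaged network, which requires fast switching, or through block diagonalization, which requires common invariant subspaces. We remove both requirements for large randomly rewired regular networks with generic coupling functions. When all tiers are redrawn together, we prove that the almost sure transverse Lyapunov exponent converges, as the network grows, to the growth rate of a matrix recursion whose dimension does not depend on the number of nodes. The rewiring frequency is arbitrary, the synchronous motion may be chaotic, and the tiers may be directed and need not commute. We extend the result to static interlayer links and separate rewiring clocks, where the criterion is always sufficient and is exact under a nondegeneracy condition. For diffusive coupling through all variables we determine the critical rewiring frequency from an explicit formula.
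\end{abstract}
\maketitle

\section{Introduction}

Many coupled systems have several layers, several kinds of links within a layer, and links that change in time. For a static network, the master stability function \cite{PC} reduces the stability of synchronization to an equation of the size of one node. This reduction is lost when the coupling matrices of different tiers, or of different times, do not commute.

Anwar, Rakshit, Ghosh and Bollt \cite{ARGB} studied intralayer synchronization in temporal multilayer hypernetworks with generic coupling functions. They showed that equal degrees make the synchronous state invariant. Building on fast switching theory \cite{SBR,BBH}, they also showed that stability of the time-averaged network is sufficient when the links switch fast enough. This approach has recently been extended to directed higher-order networks \cite{SCG}. It gives no criterion at a prescribed finite frequency, although the simulations in Ref.~\cite{ARGB} show that the threshold depends strongly on the frequency. The other tool of Ref.~\cite{ARGB}, simultaneous block diagonalization \cite{ZLM}, helps only when the coupling matrices share invariant subspaces.

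Beyond fast switching, master stability functions are available for commuting Laplacians \cite{ZS} and for periodic on--off switching of saddle-focus oscillators in a planar approximation \cite{JBPB}. Closest to our work is Porfiri's mean-square master stability function for randomly coupled maps \cite{P11,P12}. Mean-square stability is in general stronger than stability along a typical realization, since rare graph sequences can dominate a second moment. For products of large rotation-invariant random matrices the two growth rates agree \cite{CN,Kargin}. For sparse matrices they can differ, as Cook and Derrida found \cite{CD}.

Here we show that they agree for large rewired regular networks, and thereby obtain an exact master stability equation at every rewiring frequency. Its sign decides both stability and instability. The main step is a lower bound on the Lyapunov exponent. This bound does not follow from the convergence of finite-time averages, because the long-time limit is taken before the large-network limit and Lyapunov exponents are in general only upper semicontinuous. To our knowledge, no such exact criterion was previously known for sparse temporal networks with noncommuting tiers.

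The model is introduced in Sec.~\ref{model}, and the results are stated in Sec.~\ref{results}. Section~\ref{examples} treats solvable cases, and Sec.~\ref{conclusion} concludes. The proofs are in the Appendix.

\section{Generalized Mathematical Model: Rewired Multilayer Hypernetworks}\label{model}

We collect the $i$th nodes of all layers into one \emph{site} with state $z_i\in\R^D$, and consider
\begin{equation}\label{net}
\dot z_i=F(z_i)+\sum_{\alpha=1}^m\sum_{j=1}^N A^\alpha_{ij}(t)\,G_\alpha(z_i,z_j),\qquad i=1,\dots,N .
\end{equation}
The functions $F$ and $G_\alpha$ are continuously differentiable and otherwise arbitrary. The entry $A^\alpha_{ij}$ counts the inputs of type $\alpha$ that site $i$ receives from site $j$. We call each $\alpha$ a tier.

The model of Ref.~\cite{ARGB} is the case $z_i=(\mathbf x_i,\mathbf y_i)$. An intralayer tier of the first layer has $G_\alpha=(\epsilon_\beta G^{[1]}_\beta(\mathbf x_i,\mathbf x_j),0)$, and interlayer links into that layer have $G_\alpha=(\lambda H_1(\mathbf x_i,\mathbf y_j),0)$. The second layer is treated alike. Static one-to-one interlayer links can be included in $F$. As in Ref.~\cite{ARGB}, in-degrees are constant: $\sum_jA^\alpha_{ij}(t)=d_\alpha$. The numbers $D$, $m$ and $d_\alpha$ stay fixed as $N$ grows.

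\section{Analytical Results}\label{results}

\subsection{Invariance and the variational equation}

Intralayer synchronization is the invariant state $z_1=\dots=z_N=z_s(t)$, where $\dot z_s=F(z_s)+\sum_\alpha d_\alpha G_\alpha(z_s,z_s)$. We draw $z_s(0)$ from an ergodic invariant measure with compact support, independently of the rewiring. Perturbations obey
\begin{equation}\label{var}
\dot\xi=\Big[I_N\otimes C_0(t)+\sum_\alpha A^\alpha(t)\otimes C_\alpha(t)\Big]\xi ,
\end{equation}
where $C_0=F'+\sum_\alpha d_\alpha\partial_1G_\alpha$ and $C_\alpha=\partial_2G_\alpha$ are evaluated on $z_s(t)$. Put $c=\sup\|C_0\|+\sum_\alpha d_\alpha\sup\|C_\alpha\|$. Let $M_N(t,s)$ be the propagator of Eq.~\eqref{var}, and $\Phi(t,s)$ that of $\dot v=C_0v$.

The matrix $M_N$ preserves the synchronous perturbations, so its transpose preserves $\cZ=\{y:\sum_iy_i=0\}$. The maximal transverse Lyapunov exponent is the almost sure limit
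\begin{equation}
\Lambda_N=\lim_{t\to\infty}\frac1t\log\big\|M_N(t,0)^T|_{\cZ}\big\| .
\end{equation}
Throughout, stability means $\Lambda_N<0$. We write $\E$ for an average over the graphs alone, with $z_s$ and the rewiring times fixed, and $\EE$ for the full expectation.

\subsection{Stability analysis}

\subsubsection{Common rewiring clock}

We use two hypotheses.

\textbf{(H1)} All tiers are redrawn at times $t_k$, with $t_0=0$. The durations $\tau_k=t_k-t_{k-1}$ are positive and i.i.d., with mean $1/f$ and a law independent of $N$. The tuples $(A^1,\dots,A^m)$ of different epochs are i.i.d.\ and independent of the clock. Their law is invariant under simultaneous relabeling of the sites. The \emph{environment} $(z_s(t_{k-1}),\tau_k)_{k\in\mathbb Z}$ is ergodic, which is automatic for a Poisson clock.

\textbf{(H2)} There is a fixed graph $\cT$ with root $o$, in which every vertex has $d_\alpha$ inputs of type $\alpha$, with two properties.
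\begin{enumerate}
\item For each site $i$ there is a map $\pi_i:\cT\to\{1,\dots,N\}$ with $\pi_i(o)=i$ that sends the inputs of each vertex bijectively onto the inputs of its image, preserving types.
\item For each $r$, with probability tending to one, $\pi_1$ and $\pi_2$ are injective and have disjoint images on the vertices within $r$ input steps of $o$.
\end{enumerate}

Both hypotheses hold for independent uniform random regular graphs, for digraphs in which each site picks $d_\alpha$ inputs at random, and for any combination of these. In these cases $\cT$ is a tree. Randomly relabeled ring lattices are also allowed.

Solve Eq.~\eqref{var} on $\cT$ during epoch $k$, and write $\xi_o(t_k)=\sum_{u\in\cT}W_k(u)\xi_u(t_{k-1})$. Explicitly, $W_k(u)$ is the sum, over input walks from $o$ to $u$ with successive types $\alpha_1,\dots,\alpha_r$, of
\[
\int_{t_k>s_1>\dots>s_r>t_{k-1}}\Phi(t_k,s_1)C_{\alpha_1}(s_1)\Phi(s_1,s_2)\cdots C_{\alpha_r}(s_r)\Phi(s_r,t_{k-1})\,ds .
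\]
We have $\sum_u\|W_k(u)\|\le e^{c\tau_k}$, and walks longer than $r$ contribute at most $e^{c\tau_k}(c\tau_k)^{r+1}/(r+1)!$. Our master stability equation is the recursion on symmetric $D\times D$ matrices
\begin{equation}\label{mse}
P_k=\cE_k(P_{k-1}):=\sum_{u\in\cT}W_k(u)P_{k-1}W_k(u)^T,\qquad P_0=I,\qquad
\Lambda_\infty=\lim_{n\to\infty}\frac{\log\|P_n\|}{2t_n}.
\end{equation}
It contains neither $N$ nor a random graph.

For its finite-size counterpart, let $K_k(i,j)$ be the $D\times D$ blocks of $K_k=M_N(t_k,t_{k-1})$, and set
\begin{equation}\label{mseN}
\cE^N_k(P)=\tfrac12\,\E\sum_j\big[K_k(1,j)-K_k(2,j)\big]P\big[K_k(1,j)-K_k(2,j)\big]^T .
\end{equation}
Define $P_n^N$ and $\Lambda_N^{\ms}$ as in Eq.~\eqref{mse}, with $\cE_k^N$ in place of $\cE_k$. All these exponents exist and are deterministic by the subadditive ergodic theorem \cite{Kingman}.

\begin{theorem}\label{main}
Assume (H1), with any $f>0$.

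(a) For every $N\ge2$ and $y\in\cZ$, we have $\E|M_N(t_n,0)^Ty|^2=y^T(I_N\otimes P^N_n)y$. Moreover $\Lambda_N\le\Lambda_N^{\ms}$.

(b) If (H2) also holds, then
\[
\lim_{N\to\infty}\Lambda_N=\lim_{N\to\infty}\Lambda_N^{\ms}=\Lambda_\infty .
\]
Hence synchronization is stable for all large $N$ if $\Lambda_\infty<0$, and unstable for all large $N$ if $\Lambda_\infty>0$.
\end{theorem}

The proof is in Appendices~\ref{upper}--\ref{lower}. Part (a) carries the second-moment method of Refs.~\cite{P11,P12} over to continuous time and several tiers. Part (b) is our main result. It needs no assumption on the ranks of the coupling Jacobians and no hyperbolicity of the synchronous motion.

The fast switching criterion follows, with a frequency threshold that does not grow with $N$. For graphs without loops, the transverse equation of the averaged network is $\dot v=[C_0-\sum_\alpha d_\alpha C_\alpha/(N-1)]v$. Let $\bar\Lambda$ be the maximal exponent of its limit $\dot v=C_0v$.

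\begin{corollary}\label{fast}
Assume (H1), with a Poisson clock and graphs without loops. If $\bar\Lambda<0$, there are $f_0$ and $N_0$ such that $\Lambda_N<0$ whenever $f\ge f_0$ and $N\ge N_0$.
\end{corollary}

Only a negative exponent is required here, rather than the uniform asymptotic stability used in Refs.~\cite{ARGB,SBR}. The proof is in Appendix~\ref{fastproof}.

\subsubsection{Static links and separate clocks}

We now let some tiers, such as the interlayer links, stay fixed, while the others change at their own rates. For this we use the permutation model of random regular graphs.

Let $U_s$, $s\in\mathcal S$, be finitely many independent uniform permutation matrices, and put $U_{-s}=U_s^T$. Each $A^\alpha$ is a sum of $d_\alpha$ of the matrices $U_{\pm s}$. The permutations are divided into groups. Each group is either static or redrawn at the rings of its own independent Poisson clock. The generator in Eq.~\eqref{var} then reads
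\[
I_N\otimes C_0(t)+\sum_{s\in\pm\mathcal S}U_s(t)\otimes B_s(t),
\]
where $B_s$ is the sum of the $C_\alpha$ over the tiers that use $U_s$. Now $\Lambda_N$ depends on the static permutations.

Replace each permutation ever drawn by its own generator of a free group $\Gamma$. The propagator becomes an absolutely summable series $M(t,s)=\sum_{w\in\Gamma}w\otimes M_w(t,s)$ with $D\times D$ coefficients. Put
\begin{equation}\label{free}
\|M\|_2^2=\sum_w\tr(M_w^TM_w),\qquad \Lambda_\infty=\lim_{t\to\infty}\frac1t\log\|M(t,0)\|_2 .
\end{equation}
With one clock and no static group, this agrees with Eq.~\eqref{mse}. We call the coupling \emph{nondegenerate} if one of the following holds for a set of $z_s(0)$ of positive measure.

\textbf{(N1)} For all nonzero $z,v\in\R^D$ there is a reduced word $s_k\cdots s_1$, with $s_1$ and $s_k$ not static, such that $z^TB_{s_k}(0)\cdots B_{s_1}(0)v\ne0$.

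\textbf{(N2)} No group is static, and there is $\delta>0$ with the following property. For all nonzero $z,v$, the propagator over $[0,\delta]$ without rewiring has $z^TM_wv\ne0$ for some $w\neq e$.

For example, take two layers whose tiers use separate permutations. Then (N1) holds if both interlayer Jacobians are nonzero and each layer has two rewired tiers whose Jacobians generate the full matrix algebra of that layer. Indeed, intralayer words span the diagonal blocks, and words with one interior interlayer letter span the off-diagonal blocks. This is an open and dense condition on the Jacobians at one point. Condition (N2) allows coupling through only some variables.

\begin{theorem}\label{general}
The limit $\Lambda_\infty$ in Eq.~\eqref{free} exists almost surely and is deterministic. For all clock rates, $\EE\max(\Lambda_N-\Lambda_\infty,0)\to0$ as $N\to\infty$. If the coupling is nondegenerate, then $\EE|\Lambda_N-\Lambda_\infty|\to0$.
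\end{theorem}

The proof is in Appendix~\ref{genproof}. The upper bound uses the strong convergence theorem of Bordenave and Collins \cite{BC} and Haagerup's inequality \cite{Haagerup}. The lower bound uses short time windows in which all clocks ring twice.

\section{Solvable Illustrations}\label{examples}

\subsection{Closed forms of the master stability equation}

For one undirected random regular tier, the spectral theorem on the tree gives
\begin{equation}\label{KM}
\cE_k(P)=\int\Phi_{a}P\,\Phi_{a}^T\,\mu(da).
\end{equation}
Here $\Phi_a$ is the propagator of the classical master stability equation $\dot v=(C_0+aC_1)v$ over epoch $k$, and $\mu$ is the Kesten--McKay law \cite{McKay}.

Next take any number of independent directed tiers, built from distinct permutations without transposes. For a generator $g$ of tier $\alpha$,
\[
M_{gw}(t,0)=\int_0^t\mathbf 1[g\text{ is in use at }u]\,\Phi(t,u)C_\alpha(u)M_w(u,0)\,du .
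\]
Therefore $R(t,s)=\sum_wM_w(t,0)M_w(s,0)^T$ solves
\begin{equation}\label{twotime}
R(t,s)=\Phi(t,0)\Phi(s,0)^T+\sum_\alpha d_\alpha\int_0^t\!\!\int_0^s\chi_\alpha(u,v)\,\Phi(t,u)C_\alpha(u)R(u,v)C_\alpha(v)^T\Phi(s,v)^T\,dv\,du ,
\end{equation}
where $\chi_\alpha(u,v)=1$ if tier $\alpha$ is not redrawn between $u$ and $v$, and $0$ otherwise. Then $\Lambda_\infty=\lim(2t)^{-1}\log\tr R(t,t)$. On a single epoch, with first term $\Phi P\Phi^T$, the same equation computes $\cE_k(P)$ for digraphs with random inputs.

Two-time equations of this kind are familiar from dynamical mean-field theory for dense Gaussian couplings, both static \cite{SCS} and time dependent \cite{Ferraro,PG}. Theorems~\ref{main} and \ref{general} identify their growth rate with the infinite-time exponent of sparse networks.

\subsection{The critical rewiring frequency}

Consider one random tier of degree $d\ge3$, with $G(z_i,z_j)=\epsilon(z_j-z_i)$ and a Poisson clock. Let $\Lambda_F>0$ be the maximal exponent of an isolated site. Since $C_1=\epsilon I$, the network contributes a scalar factor to $\cE_k$, and
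\begin{equation}\label{explicit}
\Lambda_\infty=\Lambda_F-\epsilon d+\frac{f^2}{2}\int_0^\infty e^{-f\tau}h(\tau)\,d\tau,\qquad h(\tau)=\log\int e^{2\epsilon a\tau}\mu(da).
\end{equation}
In the undirected case, $\mu$ is the Kesten--McKay law, with edge $r=2\sqrt{d-1}$ and variance $\sigma^2=d$. In the directed case,
\[
e^{h(\tau)}=\sum_{k\ge0}\frac{d^k(\epsilon\tau)^{2k}}{(k!)^2}=I_0(2\epsilon\sqrt d\,\tau),
\]
so $\mu$ is the arcsine law with $r=\sqrt d$ and $\sigma^2=d/2$.

The function $h$ is strictly convex with $h(0)=h'(0)=0$, so $h(\tau)/\tau$ increases strictly from $0$ to $2\epsilon r$. Substituting $\tau=x/f$ shows that $\Lambda_\infty$ decreases continuously and strictly in $f$, from $\Lambda_F-\epsilon(d-r)$ to $\Lambda_F-\epsilon d$. Large networks thus have three regimes.
\begin{enumerate}
\item If $\epsilon\le\Lambda_F/d$, they are unstable at every fixed frequency.
\item If $\epsilon\ge\Lambda_F/(d-r)$, they are stable at every fixed frequency.
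\item In between, Eq.~\eqref{explicit} has a unique zero $f_c$. They are stable for $f>f_c$ and unstable for $f<f_c$.
\end{enumerate}
Since $h(\tau)=2\epsilon^2\sigma^2\tau^2+O(\tau^4)$, we get $f_c\sim2\epsilon^2\sigma^2/(\epsilon d-\Lambda_F)$ as $\epsilon\downarrow\Lambda_F/d$. For this coupling, this proves that faster rewiring enlarges the stable region, an effect seen numerically in Ref.~\cite{ARGB}. Related slowing of diffusion on temporal networks was found in Ref.~\cite{MKE}.

\subsection{Hypothesis (H2) cannot be dropped}

Take $D=1$, $F=0$, $G=z_j-z_i$, $\tau_k=1$, and $N$ divisible by $2d$. In each epoch, a random half of the sites have only $d$ self-loops. The others form random groups of size $d$, in which each site takes the whole group as its inputs. Then (H1) holds, $K_k$ is symmetric, and
\[
\E|K_ky|^2=\frac{\tr K_k^2-1}{N-1}\,|y|^2\qquad(y\in\cZ).
\]
Hence $\liminf\Lambda_N^{\ms}\ge-\frac12\log2$.

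Now let $p=3/2$. By Hoeffding's comparison with sampling with replacement \cite{Hoeffding} and the von Bahr--Esseen inequality \cite{vBE}, a group average of $y$ has $p$th absolute moment at most $2d^{1-p}\|y\|_p^p/N$. Thus
\[
\E\|K_ky\|_p^p\le\big[\tfrac12+\sqrt2\,(e^{-pd}+2d^{-1/2})\big]\|y\|_p^p .
\]
So $\Lambda_N\le-\frac23\log2+o(1)$ as $d\to\infty$, uniformly in $N$. For large fixed $d$ the two exponents stay apart. This is the mechanism of Ref.~\cite{CD}.

\section{Conclusion}\label{conclusion}

We have determined the transverse exponent of large rewired regular multilayer hypernetworks at every rewiring frequency. For a common clock it is given by the recursion \eqref{mse}, for arbitrary coupling functions. For static links and separate clocks it is given by Eq.~\eqref{free}, under a nondegeneracy condition that is needed only for the instability half.

The results concern linear stability and give no rate of convergence in $N$. They do not cover irregular graphs or small-world networks with a persistent ring. The last example shows that locally heterogeneous networks will require a different formula.

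\appendix
\section{Proofs}

For a stationary ergodic matrix sequence with integrable $\log^+$ norm, the top exponent per step is $\inf_nn^{-1}\EE\log\|\text{product of $n$ factors}\|$ \cite{Kingman}. By Fatou's lemma, it is upper semicontinuous under pointwise convergence of the factors with an integrable bound on their $\log^+$ norms. We also use that a map $P\mapsto\sum_uW(u)PW(u)^T$ attains its norm at $P=I$.

\subsection{The upper bound in Theorem~\ref{main}}\label{upper}

The Dyson series gives, for either order of $s$ and $t$,
\begin{equation}\label{rows}
\sum_j\|M_N(t,s)_{ij}\|\le e^{c|t-s|}.
\end{equation}
Applied to the inverse, this shows $\Lambda_N\ge-c$.

Let $Q=K_k(I\otimes P)K_k^T$ with $P$ symmetric. Relabeling invariance gives
\[
\E Q=I\otimes\E(Q_{11}-Q_{12})+\mathbf 1\mathbf 1^T\otimes\E Q_{12},\qquad \E(Q_{11}-Q_{12})=\cE^N_k(P).
\]
The term with $\mathbf 1\mathbf 1^T$ vanishes on $\cZ$. Averaging successively over $K_1,\dots,K_n$ proves the identity in (a). Summing it over an orthonormal basis of $\cZ$ gives $\E\|M_N(t_n,0)^T|_\cZ\|^2\le(N-1)\tr P_n^N$. Jensen's inequality then yields $\Lambda_N\le\Lambda_N^{\ms}$.

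Now assume (H2). Composition with $\pi_i$ sends solutions of Eq.~\eqref{var} to solutions on $\cT$. Hence
\begin{equation}\label{cover}
K_k(i,j)=\sum_{u:\,\pi_i(u)=j}W_k(u),\qquad Q_{ii'}=\sum_{\pi_i(u)=\pi_{i'}(u')}W_k(u)PW_k(u')^T .
\end{equation}
Truncate these sums to a large ball and use the second part of (H2). For each environment we obtain
\begin{equation}\label{onestep}
Q_{11}\to\cE_k(P),\qquad Q_{12}\to0
\end{equation}
boundedly and in probability. Thus $\cE_k^N\to\cE_k$, and $\|\cE_k^N\|\le2e^{2c\tau_k}$. Upper semicontinuity gives $\limsup\Lambda_N^{\ms}\le\Lambda_\infty$. In particular $\Lambda_\infty\ge-c$. It remains to prove $\liminf\Lambda_N\ge\Lambda_\infty$.

\subsection{Removal of the slow directions}\label{slow}

Put $\ell=2\Lambda_\infty/f$. Call a stationary family of nonzero subspaces $\mathcal U_k\subset\R^D$ \emph{invariant} if it depends measurably on the environment alone and $W_k(u)\mathcal U_{k-1}\subset\mathcal U_k$ for all $u$.

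By Eq.~\eqref{cover}, $K_k$ then maps $\R^N\otimes\mathcal U_{k-1}$ injectively into $\R^N\otimes\mathcal U_k$. By ergodicity the dimension is constant, so the map is onto. In stationary orthonormal frames, the restricted system again satisfies Eqs.~\eqref{rows}--\eqref{onestep} at the rewiring times, together with independence and relabeling invariance. Its transverse exponent is at most $\Lambda_N$.

Among the invariant families whose recursion \eqref{mse} has exponent $\ell$ per step, choose one of least dimension. It suffices to prove the lower bound for this restriction, and we keep the old notation for it. The reduction is in the spirit of Furstenberg and Kifer \cite{FK}.

\begin{lemma}\label{uniform}
For the restricted system, the smallest eigenvalue $p_n$ of $P_n$ satisfies $n^{-1}\log p_n\to\ell$ in probability.
\end{lemma}

\begin{proof}
Let $P_{k,n}=\cE_k\cdots\cE_{k-n+1}(I)$, which has the law of $P_n$. Define
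\[
V_k=\{v:\ \limsup_n n^{-1}\log(v^TP_{k,n}v)<\ell\}.
\]
This is a subspace, because $(v^TP_{k,n}v)^{1/2}$ is a seminorm. It is proper, because $\|P_{k,n}\|$ has exponent $\ell$. The identity
\[
v^TP_{k,n}v=\sum_u(W_k(u)^Tv)^TP_{k-1,n-1}(W_k(u)^Tv)
\]
shows that $W_k(u)^TV_k\subset V_{k-1}$. Hence $V_k^\perp$ is an invariant family.

Suppose $V_k\neq0$. The symmetric matrices with range in $V_k^\perp$ form an invariant subspace for the maps $\cE_k$. The class of a symmetric $Y$ in the quotient is determined by the numbers $v^TYz$, with $v\in V_k$ and $z\in\R^D$. By the Cauchy--Schwarz inequality,
\[
|v^T\cE_k\cdots\cE_{k-n+1}(X)z|\le\|X\|\,(v^TP_{k,n}v)^{1/2}(z^TP_{k,n}z)^{1/2}.
\]
So the quotient has exponent less than $\ell$.

The exponent of a block triangular sequence is the larger of those of its diagonal blocks. To see this, shrink the off-diagonal block by a constant conjugation and use upper semicontinuity. The restriction to $V_k^\perp$ therefore has exponent $\ell$, contradicting minimality. Thus $V_k=0$.

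Apply the multiplicative ergodic theorem \cite{Ruelle} to $L_n=\cE_{-n+1}^*\cdots\cE_0^*$, acting on symmetric matrices. It states that $(L_n^*L_n)^{1/2n}$ converges. Consequently, the matrices growing more slowly than $\ell$ form a subspace, and the growth rate is $\ell$ uniformly on compact sets disjoint from that subspace. Now $L_n(vv^T)$ is positive semidefinite with trace $v^TP_{0,n}v$. Since $V_0=0$, the set $\{vv^T:|v|=1\}$ is such a compact set, and the lemma follows.
\end{proof}

\subsection{The lower bound in Theorem~\ref{main}}\label{lower}

The next estimate is uniform in the vector, so it also applies to localized perturbations.

\begin{lemma}\label{quad}
Let $R$ be a random block matrix whose law is invariant under relabeling. For every unit $y\in\cZ$,
\[
\E(y^TRy)^2\le C_D\big(\E\|R_{11}\|^2+\E\|R_{12}\|^2\big),
\]
with $C_D$ depending only on $D$.
\end{lemma}

\begin{proof}
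Splitting into components, it suffices to bound $\sum_{ijkl}\E(R_{ij}R_{kl})\,x_iz_jx_kz_l$ for scalar entries and zero-sum vectors $x,z$ of norm at most one. The expectation depends only on which indices coincide, and is bounded by $\E R_{11}^2+\E R_{12}^2$.

By inclusion--exclusion, the sum of $x_iz_jx_kz_l$ over a given coincidence pattern is a fixed linear combination of sums in which some equalities, but no inequalities, are imposed. Each such sum factors over the classes of equal indices. A class with one index gives zero, and any other class gives a factor of modulus at most one.
\end{proof}

Fix $n$ and the environment, and put $M=K_n\cdots K_1$.

\emph{Step 1: concentration.} Let $Q^{(k)}=K_kQ^{(k-1)}K_k^T$ with $Q^{(0)}=I$. Let $e_k$ be the largest $L^2$ norm of the blocks of $Q^{(k)}-I\otimes P_k$. Independence and Eq.~\eqref{rows} bound the blocks of $K_k(Q^{(k-1)}-I\otimes P_{k-1})K_k^T$ in $L^2$ by $e^{2c\tau_k}e_{k-1}$. With Eq.~\eqref{onestep}, this gives $e_k\le e^{2c\tau_k}e_{k-1}+o(1)$, so $e_n\to0$ as $N\to\infty$. Since $Q^{(n)}=MM^T$, Lemma~\ref{quad} yields
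\begin{equation}\label{conc}
\sup_{y\in\cZ,\,|y|=1}\E\big(|M^Ty|^2-y^T(I\otimes P_n)y\big)^2\to0 .
\end{equation}

\emph{Step 2: control of rare contractions.} For unit $y\in\cZ$ we have $\langle M^Ty,M^{-1}y\rangle=1$, so $|M^Ty|^{-2}\le|M^{-1}y|^2$. Relabeling invariance gives
\[
\E\big[(M^{-1})^TM^{-1}\big]=I\otimes(a-b)+\mathbf 1\mathbf 1^T\otimes b ,
\]
where $a$ and $b$ are the diagonal and off-diagonal blocks. Positivity gives $\|b\|\le\|a\|$. Equation~\eqref{rows} gives $\tr a\le De^{2ct_n}$. Therefore
\begin{equation}\label{inverse}
\E|M^Ty|^{-2}\le2De^{2ct_n}.
\end{equation}
Thus the negative part of $\log|M^Ty|^2$ is uniformly integrable in $N$ and $y$. Put
\[
a_N=\inf_{y\in\cZ,\,|y|=1}\E\log|M^Ty|^2 .
\]
Equations~\eqref{conc} and \eqref{inverse} imply $\liminf_Na_N\ge\log p_n$. With Jensen's inequality, they also show that $a_N$ and $\log p_n$ are at least $-\log(2D)-2ct_n$.

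\emph{Step 3: iteration.} Cut $K_{qn}\cdots K_1$ into $q$ blocks of $n$ epochs. Apply their transposes to a unit vector of $\cZ$, beginning with the last block. Given the environment, each block is independent of the vector on which it acts. Hence $\EE\log\|(K_{qn}\cdots K_1)^T|_\cZ\|^2\ge q\,\EE a_N$, and so $\Lambda_N\ge(f/2n)\,\EE a_N$. Fatou's lemma gives
\[
\liminf_N\Lambda_N\ge\frac f{2n}\,\EE\log p_n .
\]
Finally, let $n\to\infty$. The lower bound on $n^{-1}\log p_n$ from Step 2 is uniformly integrable, so Lemma~\ref{uniform} gives $\liminf\Lambda_N\ge f\ell/2=\Lambda_\infty$. \qed

\subsection{Proof of Corollary~\ref{fast}}\label{fastproof}

Write $\Phi_k=\Phi(t_k,t_{k-1})$. The Dyson series gives $K_k=I\otimes\Phi_k+\sum_\alpha A^\alpha\otimes J_\alpha$, with $\|J_\alpha\|=O(\tau_ke^{c\tau_k})$, up to block row sums $O(\tau_k^2e^{c\tau_k})$. In Eq.~\eqref{mseN}, the first-order terms involve only $\E(A^\alpha_{11}-A^\alpha_{12})=-d_\alpha/(N-1)$. Thus
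\[
\|\cE_k^N(P)-\Phi_kP\Phi_k^T\|\le C(\tau_k^2+\tau_k/N)\,e^{2c\tau_k}\|P\|,\qquad\|\cE_k^N\|\le e^{C\tau_k},
\]
with $C$ independent of $N$ and $f$.

Fix $T$, put $n=\lfloor fT\rfloor$, and let $f,N\to\infty$. Then $t_n\to T$ and $\sum_{k\le n}\tau_k^2\to0$ in $L^1$. By telescoping, $P_n^N\to\Phi(T,0)\Phi(T,0)^T$ in probability, while $\log\|P_n^N\|\le Ct_n$. Therefore $\limsup\Lambda_N^{\ms}\le T^{-1}\EE\log\|\Phi(T,0)\|$. The right side is negative for large $T$, and Theorem~\ref{main}(a) finishes the proof. \qed

\subsection{Proof of Theorem~\ref{general}}\label{genproof}

Here the environment consists of $z_s$ and the clocks. It is ergodic, as the product of an ergodic flow and a mixing one. The same holds when the redrawn permutations are included. Let $\rho$ be the permutation representation of $\Gamma$, so that $M_N=\rho(M)$. This matrix preserves $\cZ$. In every unitary representation, $M(T,0)$ and its inverse have norm at most $e^{cT}$.

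\emph{Step 1: existence and upper bound.} Let $\|M\|_*$ be the operator norm in the regular representation. Haagerup's inequality \cite{Haagerup} states that $\|g\|_*\le(k+1)\|g\|_2$ for scalar $g$ supported on words of length $k$. In $M=M(T,0)$, words longer than $L=\lceil5cT\rceil$ have total weight at most $2^{-L}e^{2cT}\le e^{-cT}\le\|M\|_2$. Applying the inequality to each matrix entry gives
\[
D^{-1/2}\|M\|_2\le\|M\|_*\le C(1+T)^{3/2}\|M\|_2 .
\]
Since $\|\cdot\|_*$ is submultiplicative, $\Lambda_\infty$ exists and equals $\lim T^{-1}\EE\log\|M(T,0)\|_*$.

By Ref.~\cite{BC}, the norm on $\cZ$ of a fixed polynomial in independent uniform permutations and their inverses, with matrix coefficients, converges in probability to its norm $\|\cdot\|_*$. By truncation, $\|M_N(T,0)|_\cZ\|\to\|M(T,0)\|_*$ in probability for each environment. The logarithms of these norms are bounded by $cT$ in modulus, so they converge in $L^1$. By subadditivity, $\Lambda_N$ is at most the expectation of $T^{-1}\log\|M_N(T,0)|_\cZ\|$ given the static permutations. Letting $N\to\infty$ and then $T\to\infty$ proves the first claim. For the second, it now suffices to show $\liminf\EE\Lambda_N\ge\Lambda_\infty$.

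\emph{Step 2: words containing a new permutation.} Let $\Gamma_0$ be generated by the permutations present at time $0$. Condition on these and on the environment. Write $w\notin\Gamma_0$ in reduced form as $a_kg_k\cdots a_1g_1a_0$, where $a_j\in\Gamma_0$ and each $g_j$ is a new generator or its inverse. Let $\phi$ be $1/N$ plus the largest fraction of points fixed by an $a_j\neq e$. We claim that, for unit zero-sum $x,y\in\R^N$,
\begin{equation}\label{word}
\E\langle y,\rho(w)x\rangle^2\le C_w\phi .
\end{equation}

Follow two distinct points along $w$, alternately, revealing values of the new permutations only when needed, as in Ref.~\cite{BS}. Call a step $g_j$ clean if it reveals a new value $q$ such that $q$ and $a_j(q)$ avoid all points met before, and $a_j(q)\ne q$ when $a_j\ne e$.

If all earlier steps are clean, the next step asks for an unrevealed value. Indeed, its starting point can have been touched only by the step that produced it, and only if $a_j=e$. In that case reducedness forbids retracing that step. The new value is therefore uniform on at least $N-2k$ points, and the step fails to be clean with probability $O(\phi)$. It follows that the image of the pair is within total variation $O(\phi)$ of a uniform distinct pair. The same argument applies to a single point, and to $w^{-1}$.

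For a uniform permutation $U$, all absolute row and column sums of $\E[\rho(w)\otimes\rho(w)]-\E[U\otimes U]$ are thus $O(\phi)$. By the Schur test, so is its norm. Since $\E\langle y,Ux\rangle^2=1/(N-1)$, Eq.~\eqref{word} follows. The single-point argument with trivial $\Gamma_0$ shows that a fixed nontrivial word has a vanishing expected fraction of fixed points. Hence $\phi\to0$ in probability.

\emph{Step 3: reduction to an induced representation.} Let $\mathcal H=\bigoplus_{g\in\Gamma/\Gamma_0}g\,\R^N$ be the representation induced from $\rho|_{\Gamma_0}$. Let $\hat x$ be the copy of $x\in\R^N\otimes\R^D$ in its identity coset. For unit $x\in\cZ$, expand
\[
|M_N(T,0)x|^2=\sum_{w,w'}\big\langle x,\big(\rho(w'^{-1}w)\otimes M_{w'}^TM_w\big)x\big\rangle .
\]
The terms with $w'^{-1}w\in\Gamma_0$ add up to $|M(T,0)\hat x|^2$. By Eq.~\eqref{word} and absolute summability, the rest tend to zero in conditional mean, uniformly in $x$, outside a set of initial permutations of vanishing probability.

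Let $m_T$ be the infimum of $|M(T,0)\hat x|$ over all $N$, all actions of $\Gamma_0$, and all unit $x$. It depends only on the environment. Both $m_T$ and $|M_N(T,0)x|$ lie in $[e^{-cT},e^{cT}]$. Apply the preceding estimate on successive intervals of length $T$, conditioning each time on the environment and all permutations already drawn. By stationarity and bounded convergence,
\begin{equation}\label{mT}
\liminf_N\EE\Lambda_N\ge T^{-1}\EE\log m_T .
\end{equation}

\emph{Step 4: one good window.} Consider a window $[t,t+\delta]\subset[0,T]$ in which each clock rings exactly twice, once within $\eta$ of each end. Call the generators drawn at the first rings \emph{fresh}, and let $\Gamma'$ be generated by all the others. Put
\[
Z=M(T,t+\delta),\qquad K=M(t+\delta,t),\qquad x'=M(t,0)\hat x .
\]
Then $Z$ is supported on $\Gamma'$. Also $x'\in\mathcal H'\otimes\R^D$, where $\mathcal H'$ is the sum over the cosets in $\Gamma'/\Gamma_0$.

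Call a reduced word a \emph{core} if it begins and ends with fresh letters. Each element outside $\Gamma'$ is uniquely $awb$, with $a,b\in\Gamma'$ and $w$ a core. The spaces $\mathcal H'$ and $aw\mathcal H'$ are mutually orthogonal. For $y\in\mathcal H'\otimes\R^D$ with components $y_i\in\R^D$ in an orthonormal basis, this gives
\begin{equation}\label{white}
|Z\,aw\,y|^2=\tr\big(q\,S(y)\big),\qquad q=\sum_hZ_h^TZ_h,\qquad S(y)=\sum_iy_iy_i^T .
\end{equation}

The projection of $ZKx'$ onto $\bigoplus_aaw\mathcal H'\otimes\R^D$ is $\sum_{a,b}Z(awb\otimes K_{awb})x'$. By Eq.~\eqref{white}, each term has norm at most $\|Z\|_2\|K_{awb}\|\,|x'|$. Let $z$ and $v$ be top unit eigenvectors of $q$ and $S(x')$. Then $q\ge D^{-1}\|Z\|_2^2\,zz^T$ and $S(x')\ge D^{-1}|x'|^2vv^T$. So the term $a=b=e$ has norm at least $D^{-1}\|Z\|_2|x'|\,|z^TK_wv|$. Therefore
\begin{equation}\label{kappa}
|ZKx'|\ge\kappa\|Z\|_2|x'|,\qquad
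\kappa=\min_{|z|=|v|=1}\ \sup_{w\text{ core}}\Big[\frac{|z^TK_wv|}{D}-\sum_{(a,b)\ne(e,e)}\|K_{awb}\|\Big].
\end{equation}
Call the window \emph{good} if $\kappa>0$.

\emph{Step 5: good windows occur.} Take $t=0$. As $\eta\to0$, $K$ converges in $\ell^1$ to the propagator $K^\circ$ that uses the fresh generators throughout the window. Since $\kappa$ is continuous in $\ell^1$, it suffices to check $\kappa(K^\circ)>0$.

Under (N2), every nontrivial word occurring in $K^\circ$ is a core, so the subtracted sum vanishes. Compactness of the unit spheres gives $\kappa(K^\circ)>0$.

Under (N1), compactness gives finitely many cores $w=s_k\cdots s_1$ such that, for all unit $z$ and $v$, one of the numbers $|z^TB_{s_k}(0)\cdots B_{s_1}(0)v|$ exceeds a fixed positive constant. As $\delta\to0$,
\[
K^\circ_w=\frac{\delta^k}{k!}\big[B_{s_k}(0)\cdots B_{s_1}(0)+o(1)\big],\qquad\sum_{(a,b)\ne(e,e)}\|K^\circ_{awb}\|=O(\delta^{k+1}).
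\]
Hence $\kappa(K^\circ)>0$ for small $\delta$.

The required ring pattern has positive probability and is independent of $z_s$. So a good window occurs with positive probability, and by ergodicity there is almost surely one in $[0,\infty)$. For such a window and all $T\ge t+\delta$, Eq.~\eqref{kappa} gives
\[
m_T\ge\kappa e^{-ct}\|M(T,t+\delta)\|_2\ge\kappa e^{-c(2t+\delta)}\|M(T,0)\|_2 .
\]
Thus $\liminf_TT^{-1}\log m_T\ge\Lambda_\infty$ almost surely. Fatou's lemma and Eq.~\eqref{mT} complete the proof. \qed

\end{document}
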